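\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Minimal sets in the space of closed subsets]{Minimal sets in the space of closed subsets and questions of Solan, Solomon, and Weiss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vre}{\varepsilon}
\newcommand{\df}{\,\stackrel{\mathrm{def}}{=}\,}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
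\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\begin{document}

\begin{abstract}
We classify the minimal sets for the linear action of $\SL_d(\R)$ on the space of closed subsets of $\R^d$, answering a question of Solan, Solomon, and Weiss. For $d\ge3$ they all come from the action of dilations on closed subsets of a line, while in the plane there is a further family. We also give a sufficient condition for an affine group to have no minimal sets other than $\{\varnothing\}$ and $\{\R^d\}$, and decide which groups have this property when the linear part is a classical group, or the group contains all positive diagonal matrices of determinant one. An example gives a negative answer to another question of the same authors, concerning cocompact lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let a group act continuously on a compact space. A \emph{minimal set} for the action is a nonempty closed invariant subset in which every orbit is dense. Every orbit-closure contains one, so a list of the minimal sets is also a list of limiting behaviors, at least one of which every point must exhibit.

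Here the space is $\Cl(\R^d)$, $d\ge2$, where $\Cl(S)$ denotes the collection of closed subsets of a locally compact second countable space $S$. It is compact and metrizable in the Chabauty--Fell topology, in which $F_n\to F$ if every point of $F$ is a limit of points $x_n\in F_n$, and every limit of points $x_j\in F_{n_j}$, $n_j\to\infty$, lies in $F$. The affine group acts continuously on $\Cl(\R^d)$, and fixes $\varnothing$ and $\R^d$. We call $\{\varnothing\}$ and $\{\R^d\}$ the \emph{trivial} minimal sets.

The problem of describing the measures on this space which are invariant under volume-preserving affine maps was raised by Marklof \cite{Marklof}, in connection with kinetic limits. Solan, Solomon and Weiss \cite{SSW} solved its topological analogue: all minimal sets for $\SL_d(\R)\ltimes\R^d$ are trivial. They deduced that a set which meets every convex set of volume one has arbitrarily many points in some such set, answering a question of Gowers \cite{Gowers}. They also noted that the linear group $G\df\SL_d(\R)$ behaves differently, having for instance minimal sets which are not closed orbits, and posed the following problem \cite[\S5]{SSW}.

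\begin{ques}[Solan--Solomon--Weiss]\label{Q:linear}
What are the minimal sets for the action of $G$ on $\Cl(\R^d)$?
\end{ques}

To state the answer, let $\EE\subset\Cl(\R)$ be a minimal set for the action of $\R^\times=\R\sm\{0\}$ by multiplication, and let $1\le k\le d$. Define
$$
M(k,\EE)\df\{\varphi^{-1}(E):\ V\subset\R^d,\ \dim V=k,\ \varphi\in V^*\sm\{0\},\ E\in\EE\},
$$
where $V$ runs over linear subspaces and $\varphi^{-1}(E)$ is a subset of $V$. In \S\ref{S:linear} we prove:

\begin{thm}\label{T:linear}
For $d\ge3$, the minimal sets for the action of $G$ on $\Cl(\R^d)$ are precisely the sets $M(k,\EE)$. Unless $\EE$ consists of one of the fixed points $\varnothing$, $\{0\}$, $\R$, the pair $(k,\EE)$ is determined by $M(k,\EE)$.
\end{thm}

The three fixed points give $\{\varnothing\}$ and the Grassmannians, and the pair of closed half-lines gives the spaces of half-subspaces. There are many other choices. For example, if $\Omega\subset\{0,1\}^\Z$ is any minimal subshift, one may let $\EE$ consist of the dilates of the sets
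$$
\{0\}\cup\{2^n:n\in\Z\}\cup\{3\cdot2^{n-1}:\omega_n=1\},\qquad\omega\in\Omega.
$$

Theorem \ref{T:linear} fails in the plane. Let $P\subset\SL_2(\R)$ be the group of upper triangular matrices and let $W=\R e_1$. Since $P$ acts simply transitively on $\R^2\sm W$, the map
$$
D\mapsto\widehat D\df W\cup De_2
$$
is a homeomorphism of $\Cl(P)$ onto $\{F\in\Cl(\R^2):W\subset F\}$. It is equivariant when $P$ acts on $\Cl(P)$ by left translations. For a minimal set $\DD\subset\Cl(P)$, put $M(\DD)\df\{g\widehat D:g\in G,\ D\in\DD\}$.

\begin{thm}\label{T:plane}
For $d=2$, the minimal sets for the action of $G$ on $\Cl(\R^2)$ are precisely the sets $M(1,\EE)$ and $M(\DD)$. Distinct $\DD$ give distinct minimal sets, and some of these are not of the form $M(k,\EE)$.
\end{thm}

We next consider affine groups. It is shown in \cite{SSW} that all minimal sets are trivial for a group containing the translations, a nontrivial one-parameter diagonal subgroup of $G$, and its full expanding horospherical subgroup. The authors ask which subgroups of $G\ltimes\R^d$ have only trivial minimal sets. We answer this for several classes of groups. Let $A\subset G$ be the group of positive diagonal matrices.

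\begin{thm}\label{T:affine}
Let $H$ be a closed subgroup of $G\ltimes\R^d$.
\begin{itemize}
\item[(a)] Suppose $H=L\ltimes\R^d$, where $L$ is a connected reductive group and every $L$-invariant polynomial on $\R^d$ is constant. Then all minimal sets for $H$ are trivial.
\item[(b)] Suppose $H=L\ltimes\R^d$, where $L$ preserves a nonzero quadratic form. Then $H$ has a nontrivial minimal set.
\item[(c)] Suppose $A\subset H$. Then all minimal sets for $H$ are trivial if and only if the identity component $H^0$ properly contains $A\ltimes\R^d$.
\end{itemize}
\end{thm}

The groups $\SL_n(\R)$, $\SL_n(\C)$, $\SL_n(\mathbb H)$ $(n\ge2)$, $\Sp_{2n}(\R)$ and $\Sp_{2n}(\C)$ are transitive on nonzero vectors. The groups $\SO(p,q)$, $\SO_n(\C)$, $\SU(p,q)$, $\Sp(p,q)$ and $\SO^*(2n)$ preserve real quadratic forms. Hence:

\begin{cor}
Let $L$ be one of these classical groups, acting on the real vector space $\R^d$ underlying its defining representation. The following are equivalent:
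\begin{itemize}
\item[(a)] All minimal sets for $L\ltimes\R^d$ are trivial.
\item[(b)] $L$ preserves no nonzero quadratic form.
\end{itemize}
\end{cor}

In particular Gowers' question has the same answer for symplectic balls as for convex sets. Indeed, if a closed set meets all affine symplectic images of the unit ball, then its orbit-closure omits $\varnothing$, hence contains $\R^d$, and so the set has arbitrarily many points in some of these images. Theorem \ref{T:affine}(a) also applies to intransitive groups, such as $\SL_m(\R)\times\SL_n(\R)$ acting on $m\times n$ matrices with $m\ne n$. Unlike Question \ref{Q:linear}, the question about general subgroups is not completely settled here. We do not know the answer when $L$ is $\SL_2(\R)$ acting on binary cubic forms.

The positive assertions in Theorem \ref{T:affine} follow from a criterion which involves no algebraic hypotheses on $L$. We write $B_\vre$ for the open ball of radius $\vre$ about the origin.

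\begin{thm}\label{T:criterion}
Let $L$ be a subgroup of $G$, and let $U\subset L$ be a subgroup consisting of unipotent matrices. Suppose that for all $\vre,R>0$ there is $g\in L$ such that $gUB_\vre$ contains a ball of radius $R$. Then all minimal sets for $L\ltimes\R^d$ are trivial.
\end{thm}

Theorem \ref{T:affine}(b) comes from an example given at the end of \S\ref{S:criterion}. The same example answers a third question of \cite{SSW} (Proposition \ref{P:example}).

Our proofs use two devices from \cite{SSW}: adding points to a line one at a time by means of its pointwise stabilizer, and filling a space by induction along a flag. Theorem \ref{T:affine}(a) also depends on the real Hilbert--Mumford criterion of Birkes \cite{Birkes} and Kempf \cite{Kempf}, and the example is a cut-and-project set in the sense of Y.~Meyer \cite{Meyer}. By a connected reductive group we mean the identity component of the group of real points of a reductive algebraic $\R$-subgroup of $\SL_d$. We will often use the fact that the conditions $S\subset F$, for any set $S$, and $F\cap O=\varnothing$, for an open set $O$, are closed conditions on $F$.

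\section{Minimal sets for the linear action}\label{S:linear}

For $v\in\R^d\sm\{0\}$, let $T_v\subset G$ be the group of transvections
$$
x\mapsto x+\theta(x)v,\qquad\theta\in(\R^d)^*,\quad\theta(v)=0.
$$
It preserves every line parallel to $v$. The following is a variant of \cite[Prop.~3.1]{SSW} which allows lines not passing through the origin.

\begin{lem}\label{L:line}
Let $\ell$ be an affine line parallel to $v$, and let $C\subset\Cl(\R^d)$ be nonempty, compact and $T_v$-invariant. Suppose every $F\in C$ contains points outside the linear span of $\ell$ which are arbitrarily close to $\ell$. Then some $F\in C$ contains $\ell$.
\end{lem}

\begin{proof}
Let $T\subset T_v$ consist of the transvections for which $\theta$ vanishes on $\spa\ell$. Then $T$ fixes $\ell$ pointwise, and $Tq=q+\R v$ for $q\notin\spa\ell$. Choose a dense sequence $x_1,x_2,\ldots$ in $\ell$, and put
$$
C_n\df\{F\in C:x_1,\ldots,x_n\in F\},\qquad C_0=C.
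$$
These sets are compact and $T$-invariant. Suppose $F\in C_n$, and let $q\in F\sm\spa\ell$ be within $\vre$ of $\ell$. Some element $u_\vre\in T$ moves $q$ to within $\vre$ of $x_{n+1}$, and any limit point of $u_\vre F$ as $\vre\to0$ belongs to $C_{n+1}$. Thus every $C_n$ is nonempty, and an element of $\bigcap_nC_n$ contains $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:linear}]
There are five steps. The first three are valid for all $d\ge2$.

\medskip

\textbf{Step 1.} We check that $M(k,\EE)$ is minimal, and prove the uniqueness assertion. The group $G$ is transitive on pairs $(V,\varphi)$ with $\dim V=k$ and $\varphi\in V^*\sm\{0\}$, and $\SO(d)$ is transitive on those with $\|\varphi\|=1$. Fix one of the latter pairs. The map $E\mapsto\varphi^{-1}(E)$ is continuous, so
$$
M(k,\EE)=\SO(d)\{\varphi^{-1}(E):E\in\EE\}
$$
is compact. It is $G$-invariant, and each orbit in it contains all the sets $\varphi^{-1}(cE)$, $c\in\R^\times$, for some $E\in\EE$. By minimality of $\EE$, each orbit is dense.

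If $E$ is not $\varnothing$, $\{0\}$ or $\R$, then $F=\varphi^{-1}(E)$ is nonempty and is not a subspace. Its span is $V$, and $\ker\varphi$ is the largest subspace $W$ with $F+W=F$. So $F$ determines $V$, and determines $\varphi$ and $E$ up to a scalar. Therefore it determines $(k,\EE)$.

\medskip

\textbf{Step 2.} Now let $M$ be any minimal set. Since $\{\varnothing\}$ and $\{\{0\}\}$ are of the form $M(1,\EE)$, we may assume that $M$ is neither of these. Let $k\ge1$ be the least dimension of the span of an element of $M$. Fix a subspace $V$ of dimension $k$ and a nonzero $\varphi\in V^*$, and put
$$
M_V\df\{F\in M:F\subset V\}.
$$
This set is nonempty and compact, and each of its elements spans $V$.

It suffices to find one element of $M$ of the form $\varphi^{-1}(E)$. Indeed, $\{E\in\Cl(\R):\varphi^{-1}(E)\in M\}$ is then nonempty, compact and $\R^\times$-invariant, so it contains a minimal set $\EE$. This gives $M(k,\EE)\subset M$, and hence equality. If $k=1$ every element of $M_V$ has the required form. So assume $k\ge2$, and write $V=W\times\R$ with $\varphi(w,y)=y$.

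\medskip

\textbf{Step 3.} We show that for every $F\in M_V$, the set $\varphi(F)\sm\{0\}$ accumulates at $0$. Otherwise there is $\vre>0$ such that $|\varphi|\ge\vre$ on $F\sm W$. The maps
$$
(w,y)\mapsto(e^{-t}w,e^{(k-1)t}y)
$$
extend to elements of $G$. Any limit point of the images of $F$, as $t\to\infty$, is an element of $M$ contained in $W$. This contradicts the choice of $k$.

\medskip

\textbf{Step 4.} Let $S$ be the group of maps of $V$ of the form
$$
(w,y)\mapsto(gw+yb,\,y),\qquad b\in W,
$$
where $g\in\GL(W)$ if $k<d$, and $g\in\SL(W)$ if $k=d$. Each of them extends to an element of $G$, so $S$ acts on $M_V$. Let $N\subset M_V$ be a minimal set for $S$.

Since $S$ preserves $\varphi$, for an open set $J\subset\R$ the condition $\varphi(F)\cap J=\varnothing$ is closed and $S$-invariant. It thus holds for all $F\in N$ or for none. Consequently $E\df\overline{\varphi(F)}$ is independent of $F\in N$.

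Let $c\in E\sm\{0\}$ and $0<\vre<|c|/2$. Every $F\in N$ meets the open set $\{|y-c|<\vre\}$. By compactness of $N$, there is $R>0$ such that every $F\in N$ meets $\{\|w\|<R,\ |y-c|<\vre\}$. Using the $S$-invariance of $N$, we conclude that for every $F\in N$ and all $g,b$ as above, $F$ contains a point
\begin{equation}\label{E:point}
q=(gw+yb,\,y)\qquad\text{with}\qquad\|w\|<R,\quad|y-c|<\vre.
\end{equation}
Here $R$ depends on $c$ and $\vre$, but not on $F$, $g$ or $b$.

\medskip

\textbf{Step 5.} We prove that $\varphi^{-1}(c)\subset F$ for all $F\in N$ and $c\in E\sm\{0\}$. This will finish the proof. For by Step 3 such numbers $c$ accumulate at $0$, so $0\in E$ and the closed set $F$ contains $W$ as well. Thus $F=\varphi^{-1}(E)$.

\textbf{Case 1.} Suppose $k<d$. Given $w_0\in W$, apply \eqref{E:point} with $b=w_0/c$ and with $g$ the scalar $\vre/R$. The resulting points of $F$ tend to $(w_0,c)$ as $\vre\to0$, so $(w_0,c)\in F$.

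\textbf{Case 2.} Suppose $k=d$. As $d\ge3$, there is an orthogonal decomposition $W=\R v\oplus W'$ with $v\ne0$ and $W'\ne0$. Let $\pi:W\to W'$ be the projection. For $w_0\in W$ consider the line $\ell=(w_0+\R v)\times\{c\}$. Its linear span is
$$
\spa\ell=\{(w,y):\pi(w-yw_0/c)=0\}.
$$
Choose $b'\in W'$ with $\|b'\|=\vre$, and $\delta>0$ with $\delta R<\vre|c|/2$. Apply \eqref{E:point} with $b=w_0/c+b'$, and with the element $g\in\SL(W)$ which multiplies $W'$ by $\delta$ and $v$ by $\delta^{2-d}$. For the resulting point $q$ we have
$$
\pi(gw+yb-yw_0/c)=\delta\pi(w)+yb'.
$$
Since $|c|/2<|y|<3|c|/2$, this vector is nonzero and has norm less than $2|c|\vre$. So $q\notin\spa\ell$, and the distance from $q$ to $\ell$ tends to zero with $\vre$. Hence Lemma \ref{L:line} applies to $\ell$ and to any nonempty compact $T_v$-invariant subset of $N$.

Choose lines $\ell_1,\ell_2,\ldots$ of this kind whose union is dense in $\varphi^{-1}(c)$. Since $T_v\subset S$ and $T_v$ preserves each $\ell_i$, the compact sets
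$$
N_n\df\{F\in N:\ell_1\cup\cdots\cup\ell_n\subset F\}
$$
are $T_v$-invariant. By Lemma \ref{L:line} and induction they are nonempty, so some element of $N$ contains $\varphi^{-1}(c)$. This property is closed and $S$-invariant, and therefore holds throughout $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:plane}]
Write $\widehat\DD=\{\widehat D:D\in\DD\}$. Since $G=\SO(2)P$, the invariant set $M(\DD)=\SO(2)\widehat\DD$ is compact. Every $G$-orbit in it meets $\widehat\DD$, so every orbit-closure contains $\widehat\DD$. Thus $M(\DD)$ is minimal.

Conversely, let $M$ be minimal and not of the form $M(1,\EE)$. Then $k=2$ in Step 2 above. By Step 3, Lemma \ref{L:line} applies with $C=M$ and $\ell=W$. So the compact $P$-invariant set $\{D\in\Cl(P):\widehat D\in M\}$ is nonempty. If $\DD$ is a minimal subset of it, then $M=M(\DD)$.

Suppose $M(\DD)=M(\DD')$, so that $\widehat{D'}=g\widehat D$ for some $D\in\DD$, $D'\in\DD'$ and $g\in G$. Let $u_n=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. The lines $u_ngW$ converge to $W$, so we can write $u_ng=r_np_n$ with $p_n\in P$ and with rotations $r_n$ tending to the identity. A limit point of $u_n\widehat{D'}=r_np_n\widehat D$ lies in both $\widehat{\DD'}$ and $\widehat\DD$. By minimality, $\DD=\DD'$.

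Finally, consider the sets which are obtained by choosing $y_0\ne0$ and adjoining to $W$, on the horizontal line at each height $y\in\{2^ny_0:n\in\Z\}$, one two-sided arithmetic progression with difference $1/|y|$. This family is compact, since we may take $1\le|y_0|\le2$. It is $P$-invariant, since $P$ preserves area. So it contains $\widehat\DD$ for some minimal set $\DD$. An element of the family spans $\R^2$ and is countable outside $W$, and so it belongs to no $M(k,\EE)$.
\end{proof}

\section{Proof of Theorem \ref{T:criterion}}\label{S:criterion}

The main point is that it is enough to be able to move points towards the origin.

\begin{prop}\label{P:fill}
Let $U\subset G$ be a group of unipotent matrices, and let $M\subset\Cl(\R^d)$ be nonempty, compact and invariant under $U\ltimes\R^d$. Suppose that every $F\in M$ meets $UB_\vre$ for every $\vre>0$. Then $\R^d\in M$.
\end{prop}

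\begin{proof}
By Kolchin's theorem there is a complete flag $0=V_0\subset\cdots\subset V_d=\R^d$ such that $ux-x\in V_j$ for all $u\in U$ and $x\in V_{j+1}$. We prove the following by induction on $j$. The case $j=d$ is the proposition.

\medskip

\textbf{Claim.} Every nonempty compact $(U\ltimes V_j)$-invariant set $C\subset M$ has an element containing $V_j$.

\medskip

For $j=0$, take $F\in C$. By hypothesis there are $u_n\in U$ and $p_n\in F$ with $u_np_n\to0$. A limit point of $u_nF$ lies in $C$ and contains $0$.

Assume the claim for some $j<d$, and let $C$ be invariant under $U\ltimes V_{j+1}$. Choose a dense sequence $x_1,x_2,\ldots$ in $V_{j+1}$, and put
$$
C_n\df\{F\in C:x_i+V_j\subset F\text{ for }i\le n\},\qquad C_0=C.
$$
Suppose $C_n\ne\varnothing$. Translating its elements by $-x_{n+1}$, we obtain the nonempty compact set
$$
C'=\{F\in C:x_i-x_{n+1}+V_j\subset F\text{ for }i\le n\}.
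$$
Each coset of $V_j$ in $V_{j+1}$ is preserved by $U\ltimes V_j$, so $C'$ is invariant under this group. By the induction hypothesis some $F\in C'$ contains $V_j$, and then $F+x_{n+1}\in C_{n+1}$. Thus all the $C_n$ are nonempty, and an element of their intersection contains $V_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Let $M\ne\{\varnothing\}$ be a minimal set for $L\ltimes\R^d$. Its elements are nonempty, so by compactness there is $R>0$ such that they all meet $B_R$. By translation invariance, they all meet every ball of radius $R$. Given $\vre>0$, choose $g\in L$ such that $gUB_\vre$ contains a ball of this radius. For $F\in M$, the set $gF$ meets $gUB_\vre$, and so $F$ meets $UB_\vre$. Proposition \ref{P:fill} gives $\R^d\in M$, and hence $M=\{\R^d\}$.
\end{proof}

The rest of this section is devoted to an example in the opposite direction. Call $Y\subset\R^d$ \emph{$(r,R)$-Delone} if its points are at mutual distances at least $r$ and it meets every closed ball of radius $R$. For fixed $r,R>0$ these sets form a compact subset of $\Cl(\R^d)$, containing neither $\varnothing$ nor $\R^d$.

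Suppose a subgroup $H$ of $G\ltimes\R^d$ acts transitively on a collection of sets of volume one, and some $Y\subset\R^d$ meets every member of the collection in a nonzero and uniformly bounded number of points. It is asked in \cite[\S5]{SSW} whether $H$ must contain a cocompact lattice. Parts (ii) and (iii) below show that it need not.

\begin{prop}\label{P:example}
Let $Q$ be a nondegenerate quadratic form on $\R^n$, $n\ge1$, and let $H=\SO(Q)^0\ltimes\R^n$.
\begin{itemize}
\item[(i)] There are $Y\subset\R^n$ and $r,R>0$ such that $hY$ is $(r,R)$-Delone for every $h\in\Or(Q)\ltimes\R^n$.
\item[(ii)] If $B$ is a ball of volume one, then there are $Y\subset\R^n$ and $m>0$ such that $1\le\#(Y\cap hB)\le m$ for every $h\in H$.
\item[(iii)] If $n\ge5$ and $Q$ is indefinite, then $H$ has no cocompact lattice.
\end{itemize}
\end{prop}

\begin{proof}
(i): After a linear change of variables,
$$
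Q(x)=x_1^2+\cdots+x_p^2-\sqrt2\,(x_{p+1}^2+\cdots+x_n^2).
$$
Let $\sigma$ be the Galois conjugation of $\Z[\sqrt2]$. The conjugate form $Q^\sigma$ is positive definite. By the compactness criterion for arithmetic groups (see \cite[\S5.5]{Morris}), the group $\Gamma=\Or(Q)\cap\GL_n(\Z[\sqrt2])$ is cocompact in $\Or(Q)$. Put
$$
Y\df\{x\in\Z[\sqrt2]^n:Q^\sigma(\sigma x)\le1\}.
$$
This is the cut-and-project set associated with the lattice $\{(x,\sigma x)\}\subset\R^n\times\R^n$ and the window $\{Q^\sigma\le1\}$. The window is compact with nonempty interior, so $Y$ is Delone \cite{Meyer}. Since $Q^\sigma(\sigma x)=\sigma(Q(x))$, the set $Y$ is $\Gamma$-invariant. Write $\Or(Q)=K\Gamma$ with $K$ compact. Then every $hY$ is a translate of $\kappa Y$ for some $\kappa\in K$, and (i) follows.

\medskip

(ii): Dilate the set in (i) so that $R$ becomes smaller than the radius of $B$, and use $\#(Y\cap hB)=\#(h^{-1}Y\cap B)$.

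\medskip

(iii): Suppose $\Delta\subset H$ is a cocompact lattice. The radical of $H$ is $\R^n$, and the quotient $L=\SO(Q)^0$ is simple and noncompact. When the quotient of a connected Lie group by its radical has no compact factors, a lattice meets the radical in a lattice and projects to a lattice in the quotient (see \cite[Cor.~8.27]{Rag}). So $\Lambda=\Delta\cap\R^n$ is a lattice in $\R^n$, and the image $\Delta'$ of $\Delta$ is a cocompact lattice in $L$ which preserves $\Lambda$.

By the Borel density theorem, the $\Delta'$-invariant quadratic forms are the multiples of $Q$. In a basis of $\Lambda$ this space of forms is defined by rational equations, so $Q$ is proportional to a form which is rational on $\Lambda$. An indefinite rational form in at least five variables represents zero \cite[Ch.~IV]{Serre}. Hence there is $x\in\Lambda\sm\{0\}$ with $Q(x)=0$, and the orbit $Lx$ of this isotropic vector accumulates at $0$. On the other hand, $L=K\Delta'$ with $K$ compact, so $Lx\subset K(\Lambda\sm\{0\})$ is bounded away from $0$. This is a contradiction.
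\end{proof}

\section{Proof of Theorem \ref{T:affine}}

For an $\R$-diagonalizable matrix $Z$, let $V^-(Z)\subset\R^d$ be the sum of its eigenspaces with negative eigenvalues.

\begin{lem}\label{L:nullcone}
Let $L\subset G$ be a connected reductive group with no nonconstant invariant polynomials. Then there are a connected unipotent subgroup $U\subset L$ and an $\R$-diagonalizable element $Z$ of the Lie algebra of $L$, such that $\exp(\R Z)$ normalizes $U$ and $UV^-(Z)$ has nonempty interior.
\end{lem}

\begin{proof}
Let $\mathbf L$ be the Zariski closure of $L$. Invariant polynomials separate disjoint Zariski closed $\mathbf L$-invariant sets, so $0$ lies in the Zariski closure of $\mathbf Lx$ for every $x\in\R^d$. The real Hilbert--Mumford criterion (\cite{Birkes}, \cite[Cor.~4.3]{Kempf}) states that for such a real vector $x$ there is a one-parameter subgroup $\lambda:\mathbf G_m\to\mathbf L$, defined over $\R$, with $\lambda(s)x\to0$ as $s\to0$.

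Fix a maximal $\R$-split torus of $\mathbf L$ and a system of positive restricted roots. Let $\mathfrak a^+$ be the closed positive Weyl chamber, $U$ the group generated by the positive root groups, and $P^-$ the opposite minimal parabolic subgroup of $L$. The generator of $\lambda^{-1}$ is conjugate under $L$ to an element of $\mathfrak a^+$. Therefore
$$
\R^d=\bigcup_{Z\in\mathfrak a^+}LV^-(Z).
$$
Each $V^-(Z)$ is a sum of weight spaces, so only finitely many different sets occur in this union.

For $Z\in\mathfrak a^+$ the subspace $V^-(Z)$ is $P^-$-invariant. By the Bruhat decomposition $UP^-$ is dense in $L$, so $LV^-(Z)$ lies in the closure of $UV^-(Z)$. Hence, for some $Z$, the closure of $UV^-(Z)$ has nonempty interior. The set $UV^-(Z)$ is semialgebraic, being the image of a polynomial map. It thus has the same dimension as its closure, and so it has nonempty interior too.
\end{proof}

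\begin{proof}[Proof of Theorem \ref{T:affine}]
(a): Let $U,Z$ be as in Lemma \ref{L:nullcone}, and write $V^-=V^-(Z)$ and $a_t=\exp(-tZ)$. The set $UV^-$ is a countable union of compact sets, each contained in $U(V^-\cap B_\rho)$ for some $\rho$. By the Baire category theorem, some $U(V^-\cap B_\rho)$ contains a ball. Dilating, we see that for any given $R$, the set $U(V^-\cap B_\rho)$ contains a ball of radius $R$ once $\rho$ is large enough.

Fix such a $\rho$ and let $\vre>0$. As $t\to\infty$, the maps $a_t$ expand $V^-$, so $V^-\cap B_\rho\subset a_tB_\vre$ for large $t$. Then
$$
a_tUB_\vre=Ua_tB_\vre\supset U(V^-\cap B_\rho),
$$
and Theorem \ref{T:criterion} applies.

\medskip

(b): Let $Q$ be the invariant form, and let $\pi:\R^d\to\R^n$ be the quotient by its radical, so that $n\ge1$. The group $H$ acts on $\R^n$ by affine maps whose linear parts preserve the induced nondegenerate form. Let $Y\subset\R^n$ be as in Proposition \ref{P:example}(i). The $H$-orbit-closure of $\pi^{-1}(Y)$ consists of preimages of $(r,R)$-Delone sets, so any minimal set which it contains is nontrivial.

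\medskip

(c): The nonzero weight spaces of $A$ in the Lie algebra of $G\ltimes\R^d$ are the lines spanned by the matrix units $E_{ij}$, $i\ne j$, and by the translations $e_i$. The zero weight space is the Lie algebra of $A$. It follows that $H^0=L\ltimes V$, where $V$ is a coordinate subspace and $L$ is generated by $A$ and some of the groups $U_{ij}=\{I+sE_{ij}:s\in\R\}$. There are three cases.

\textbf{Case 1.} Suppose $V\ne\R^d$. Since $H$ normalizes $H^0$, it normalizes the group $V$ of translations in $H^0$, and so acts affinely on $\R^d/V$. The origin is the only $H^0$-fixed point in this quotient, so $H$ fixes it. Thus $\{V\}$ is a nontrivial minimal set.

\textbf{Case 2.} Suppose $V=\R^d$ and $L=A$. The linear part of $H$ normalizes $A$, so $H/H^0$ is finite. Let $\Lambda\subset\R^d$ be the standard embedding of the ring of integers of a totally real number field of degree $d$. By Dirichlet's unit theorem, the stabilizer of $\Lambda$ in $A\ltimes\R^d$ is cocompact. So the $H$-orbit of $\Lambda$ is compact, and is a nontrivial minimal set.

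\textbf{Case 3.} Suppose $V=\R^d$ and $L$ contains $U=U_{ij}$ for some $i\ne j$. For $\vre>0$, let $O$ be an open ball in the hyperplane $\{x_i=0\}$, which is contained in $B_\vre$ and on which $x_j\ne0$. Then $UB_\vre$ contains the cylinder $O+\R e_i$. Let $a\in A$ multiply $e_i$ by $s^{1-d}$ and the other basis vectors by $s$. Then $aUB_\vre$ contains $sO+\R e_i$, which contains a ball of any prescribed radius when $s$ is large. By Theorem \ref{T:criterion}, all minimal sets for $H^0$ are trivial. Every minimal set for $H$ contains one for $H^0$, and hence is trivial as well.
\end{proof}

\end{document}
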